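\documentstyle[preprint,aps]{revtex}
\def\E{{\rm E}}
\def\avt#1{\left\langle{#1}\right\rangle}
\def\Lag{{\cal L}}

\begin{document}
\title{CONTINUOUS REPLICA SYMMETRY BREAKING IN THE WHOLE GLASS PHASE OF THE MACROSCOPICALLY FRUSTRATED ISING MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spin glass of macroscopic magnetizations for which Pasquini and Serva proposed a replica symmetric solution. We prove that at every temperature below $T_c=2$ the exact order parameter is smooth and strictly increasing on an interval of overlaps starting at zero. Hence no ansatz with finitely many steps of breaking gives the free energy, anywhere in the glass phase. The order parameter obeys an exact sum rule. Its continuous part covers all overlaps near $T_c$, and asymptotically all of them as $T\to0$. The main tool is a new moment inequality for a Gaussian measure tilted by a potential with concave derivative.
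\end{abstract}

\section{Introduction}

When the frustrated units of a system are themselves macroscopic, their thermal fluctuations disappear, and equilibrium reduces to maximizing a random function of their magnetizations. It is natural to ask whether the hierarchy of states of an ordinary spin glass survives this reduction.

Pasquini and Serva \cite{PS} considered this question for blocks of Ising spins with Gaussian couplings between blocks. Their symmetric and broken replica solutions coincide, and they suggested that the symmetric one may be exact. The same model had been introduced by Bray, Sompolinsky and Yu \cite{BSY} to make the naive mean field equations exact. Their heuristic analysis gave a picture similar to that of the Sherrington-Kirkpatrick (S-K) model. A rigorous Parisi formula for maxima of this kind is due to Chen and Panchenko \cite{CP}, but it does not say what the optimizer looks like.

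For the S-K model itself the optimizer is now understood. It has infinite support at $T=0$ \cite{ACZ}. Its support is an interval near the transition \cite{Zhou}, throughout the glass phase \cite{Lop,Lop2}, and at $T=0$ \cite{HBC,OAI}. The proofs that reach low temperature propagate shape inequalities of the function $\ln\cosh$. The basic one is false in the present model, as explained in sect.~VII. To our knowledge, no rigorous result on the structure of the optimizer covers its whole glass phase.

We prove that the breaking is continuous at every $T<T_c$. The only shape property we use is the concavity of the magnetization as a function of the field. We do not exclude gaps at large overlap for intermediate temperatures.

The paper is arranged as follows.

In sect.~II we recall the model and state the theorem.

In sect.~III we write the variational problem in terms of martingales and derive the optimality conditions.

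In sect.~IV we prove the moment inequality.

In sect.~V we use it to obtain the continuous breaking.

In sect.~VI we derive the sum rule and treat both ends of the temperature range.

In sect.~VII we compare with earlier solutions and say what remains open.

\section{The model}

After the size of the blocks is sent to infinity, the free energy of \cite{PS} is given by
$$
-f=\lim_{L\to\infty}\frac1L\,\E\max_{{\bf m}\in[-1,1]^L}\Big[H({\bf m})+T\sum_i\Phi(m_i)\Big],\qquad
H({\bf m})=\frac1{\sqrt L}\sum_{i>j}J_{i,j}m_im_j .
$$
The $J_{i,j}$ are independent standard Gaussians, and $\Phi(m)=-\sum_\pm\frac{1\pm m}2\ln\frac{1\pm m}2$.

Fix a self-overlap $q\in(0,1)$. An order parameter is a pair $(\gamma,x)$, where $x$ is real and $\gamma\ge0$ is nondecreasing, right continuous and integrable on $[0,q)$. We give the measure $d\gamma$ the mass $\gamma(0)$ at the origin, and call $S$ its support in $[0,q)$. Let $u(t,h)$ solve
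\begin{equation}
\partial_tu+\frac12\left(u_2+\gamma u_1^2\right)=0,\qquad
u(q,h)=\psi(h):=\max_{|m|\le1}\Big[hm+\frac x2m^2+T\Phi(m)\Big],
\label{pde}
\end{equation}
where $u_j=\partial_h^ju$. Put
$$
\chi(t)=x+\int_t^q\gamma,\qquad P_q(\gamma,x)=u(0,0)-\frac12\int_0^q\chi,\qquad F(q)=\inf_{\gamma,x}P_q(\gamma,x).
$$

Theorem 5 of \cite{CP}, applied to spins in $[-1,1]$ with single site term $T\Phi$, states the following. If the maximum defining $-f$ is restricted to $|L^{-1}\sum m_i^2-q|<\eta$, its limit as $L\to\infty$ and then $\eta\to0$ is $F(q)$.

These restricted maxima are equicontinuous in $q$. Indeed, the self-overlap can be changed by $\eta$ by moving ${\bf m}$ a distance at most $\sqrt{\eta L}$ inside the cube, and $\|J\|/\sqrt L\to2$. With Gaussian concentration this gives
\begin{equation}
-f=\max_{0\le q\le1}F(q),\qquad F(0)=T\ln2,\quad F(1)=e_0,
\label{free}
\end{equation}
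where $F$ is continuous and $-e_0$ is the S-K ground state energy.

The norm of $J$ and the bound $\Phi\le\ln2-m^2/2-m^4/12$ give
\begin{equation}
F(q)\le T\ln2+q(1-T/2)-Tq^2/12 .
\label{upper}
\end{equation}
Thus $f=-T\ln2$ for $T\ge2$.

For $T<2$ the maximum in (\ref{free}) is interior. To beat $q=0$, take the top eigenvector of the GOE matrix obtained by restoring the diagonal of $J$. Normalize it to length $\sqrt L$, truncate its entries at a large constant, and multiply it by a small $\eta$. The gain is close to $\eta^2(1-T/2)>0$. To beat $q=1$, multiply a ground state by $1-\eta$. This costs $O(\eta)$ in energy and gains entropy of order $\eta\ln(1/\eta)$.

Let $-f_n$ be the supremum over $q\in(0,1)$ of the infimum of $P_q$ over pairs for which $S$ has at most $n$ points. This is the $n$-step approximation. Since
$$
P_q(0,x)=\E\max_m\Big[\omega\sqrt q\,m+\frac x2(m^2-q)+T\Phi(m)\Big],\qquad \omega\sim N(0,1),
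$$
$f_0$ is the symmetric solution of \cite{PS}.

\medskip\noindent{\bf Theorem.} {\it Let $0<T<2$ and let $q$ be any maximizer in (\ref{free}). Then $P_q$ has a unique minimizer $(\gamma,x)$, and the following hold.

(a) $\gamma(0)=0$, and there is $q_1\in(0,q]$ such that $\gamma$ is $C^\infty$ on $[0,q_1)$ and $\gamma'>0$ on $(0,q_1)$.

(b) $f_n<f$ for every $n\ge0$.

(c) $x\ge0$ and $x+\int_0^q\gamma=1$.

(d) One can take $q_1=q$ when $T$ is close enough to $2$, and one can take $q_1\to1$ as $T\to0$.}

\section{Variational principle revisited}

We use the following standard facts on (\ref{pde}) with convex $1$-Lipschitz terminal data (\cite{HBC}, sect.~3.1; see also \cite{CHL}).

The solution is convex and $1$-Lipschitz in $h$, and it is even when the data are. For $t<q$ and $j\ge1$, $u_j$ is bounded and continuous on $[0,t]\times{\bf R}$. If the data converge uniformly and the coefficients converge in $L^1$, then $u$ converges uniformly, and the $u_j$ converge locally uniformly on such strips, with uniform bounds. We call this {\it stability}. By Gronwall's lemma it extends to the cavity field
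$$
dh_t=\gamma(t)u_1(t,h_t)\,dt+dW_t,\qquad h_0=0,
$$
where $W$ is a Brownian motion.

Inside expectations, $u_j$ is evaluated at $(t,h_t)$. It\^o's formula gives
\begin{equation}
du_1=u_2\,dW,\qquad du_2=-\gamma u_2^2\,dt+u_3\,dW,\qquad du_3=-3\gamma u_2u_3\,dt+u_4\,dW .
\label{ito}
\end{equation}
Hence $Q(t)=\E u_1^2$ satisfies $Q(0)=0$ and
\begin{equation}
Q'=\E u_2^2,\qquad Q''=\E(u_3^2-2\gamma u_2^3)\quad\hbox{a.e.}
\label{Q}
\end{equation}
On an interval where $\gamma$ is constant we also have $Q'''=K$, where
$$
K(t):=\E\left(u_4^2-12\gamma u_2u_3^2+6\gamma^2u_2^4\right).
$$
For $0<t<q$ the law of $h_t$ is even and has a positive density. Since $u(t,h)-|h|$ is bounded, $\E u_2^3$ and $\E u_3^2$ are then positive.

The next representation is a form of the control formula of \cite{ACu}; compare \cite{Mou}. For a variable $m\in[-1,1]$ depending on the path of $W$ up to time $q$, let $m_s$ be its conditional expectation at time $s$. Define
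\begin{eqnarray}
\Lag(m;\gamma,x)&=&\E[mW_q+T\Phi(m)]+\frac x2(\E m^2-q)+\frac12\int_0^q\gamma(s)(\E m_s^2-s)\,ds \label{L1}\\
&=&\E[mW_q+T\Phi(m)]+\frac{\chi(0)}2\E m^2-\frac12\int_0^q\gamma(s)\,\E(m-m_s)^2ds-\frac12\int_0^q\chi . \label{L2}
\end{eqnarray}

\medskip\noindent{\bf Lemma 1.} {\it $P_q(\gamma,x)=\max_m\Lag(m;\gamma,x)$. The maximizer is unique and satisfies
\begin{equation}
m_s=u_1(s,h_s),\qquad T\,{\rm artanh}\,m=h_q+xm .
\label{mag}
\end{equation}
Moreover, $u_2(t,\cdot)\le1/(T-\chi(t))$ whenever $\chi(t)<T$.}

\medskip\noindent{\it Proof.} For an adapted $|\alpha_s|\le1$, put $Y=W+\int\gamma\alpha$. It\^o's formula gives
$$
\E\Big[\psi(Y_q)-\frac12\int_0^q\gamma\alpha^2\Big]=u(0,0)-\frac12\E\int_0^q\gamma\,(\alpha_s-u_1(s,Y_s))^2ds .
$$
Taking $\alpha_s=m_s$ shows that $\Lag\le P_q$. Equality forces $Y=h$. It also forces $m$ to attain the maximum defining $\psi(h_q)$, and $m_s=u_1(s,h_s)$ wherever $\gamma>0$.

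Conversely, let $m$ attain that maximum. Taking $\alpha=u_1$ and using $\E m_s^2\ge\E(2mu_1-u_1^2)$ gives $\Lag\ge P_q$. The martingale property extends $m_s=u_1(s,h_s)$ to all $s<q$, and this determines $m$. If $\gamma\equiv0$, the same identity follows directly from $m=\psi'(W_q)$.

The same argument started at $(t,h)$ represents $u(t,h)$ as
$$
\max_m\E\Big[m(h+W_q-W_t)+T\Phi(m)+\frac{\chi(t)}2m^2-\frac12\int_t^q\gamma(s)(m-m_s)^2ds\Big].
$$
Since $\Phi''\le-1$, this functional is strongly concave in $m\in L^2$ with modulus $T-\chi(t)$. The bound on $u_2$ follows. $\Box$

\medskip
From now on $m$ denotes this maximizer, and $Q(q)=\E m^2=Q(q-)$. The contact conditions below have the form familiar from \cite{JT,CHL}.

\medskip\noindent{\bf Lemma 2.} {\it For every $q\in(0,1)$, $P_q$ has a unique minimizer. For this minimizer,
\begin{equation}
Q(q)=q,\qquad G(t):=\int_t^q(Q(s)-s)\,ds\ge0,\qquad G=0\ \hbox{ on } S .
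\label{contact}
\end{equation}
In particular, $Q(t)=t$ and $Q'(t)\le1$ for $t\in S$. If $S$ is infinite, the infimum of $P_q$ over $n$-step pairs is strictly larger than $F(q)$.}

\medskip\noindent{\it Proof. Existence.} The choices $m\equiv0$ and $m\equiv1$ give
\begin{equation}
2P_q\ge-\int_0^q\chi,\qquad 2P_q\ge\chi(0)-\int_0^q\chi\ge(1-q)\chi(0).
\label{coerc}
\end{equation}
So along a minimizing sequence, the concave nonincreasing functions $\chi$ are bounded above and have bounded integrals. They are therefore locally bounded on $[0,q)$.

We must prevent $\chi$ from diverging at $q$. Suppose $\chi(t_1)\le T-1$, and let $\tilde\chi\ge\chi$ be obtained by replacing $\chi$ on $[t_1,q]$ by its right tangent at $t_1$. Lemma 1 gives $\tilde Q'\le1$ on $[t_1,q)$. Evaluating (\ref{L1}) at the maximizer $\tilde m$ for $\tilde\chi$, we find
$$
P_q(\tilde\chi)=\Lag(\tilde m;\chi)+\frac12\int_0^q(\tilde\chi-\chi)(\tilde Q'-1)\le P_q(\chi).
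$$
We may thus assume that each member of the sequence is at least $T-1$ up to some time, and affine afterwards. Along a subsequence these times converge, and the functions converge on $[0,q)$. The limit $\chi$ is bounded, so it defines a pair with $x=\chi(q-)$.

If a trial variable is known at a time $t<q$, then in (\ref{L2}) all terms except the last converge. Fatou's lemma applies to the last one. Such variables are dense in $L^2$, so the limit is a minimizer.

This construction does not increase the number of steps. If the $n$-step infimum were $F(q)$, there would be an $n$-step minimizer. Together with uniqueness, this proves the last assertion.

{\it Optimality.} Move the minimizer a fraction $\eta$ of the way towards another pair $(\tilde\gamma,\tilde x)$. Evaluate the affine functional (\ref{L1}) at the perturbed maximizer, divide by $\eta$, and let $\eta\to0$. We obtain
$$
(\tilde x-x)(Q(q)-q)+\int_0^q(\tilde\gamma-\gamma)(Q(s)-s)\,ds\ge0 .
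$$
The limit is justified by stability and by the fact that $m^2$ is a continuous function of $(h_q,x)$.

Varying $x$ gives $Q(q)=q$. Adding to $\gamma$ a step at $t$ gives $G(t)\ge0$. Multiplying $\gamma$ by a constant gives $\int G\,d\gamma=0$. This proves (\ref{contact}). At a point of $S$, the function $G$ has a minimum and zero derivative (at the origin because $Q(0)=0$). So $G''=1-Q'\ge0$ there.

{\it Uniqueness.} By (\ref{contact}), for every pair $(\tilde\gamma,\tilde x)$,
\begin{equation}
\Lag(m;\tilde\gamma,\tilde x)=\E[mW_q+T\Phi(m)]+\frac12\int G\,d\tilde\gamma\ \ge\ \E[mW_q+T\Phi(m)]=F(q).
\label{saddle}
\end{equation}
Hence two minimizers have the same maximizer $m$. By (\ref{ito}) they have the same process $u_2$, and hence the same $\gamma$. By (\ref{mag}) they have the same $x$. $\Box$

\medskip
The last preliminary is an inequality of Griffiths-Hurst-Sherman type \cite{EMN}. For the S-K terminal condition it appears in \cite{Lop,HBC}.

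\medskip\noindent{\bf Lemma 3.} {\it For every pair $(\gamma,x)$ and every $t<q$, one has $u_3(t,h)\le0$ for $h\ge0$.}

\medskip\noindent{\it Proof.} On $h>0$, $\psi'$ is the inverse of the positive increasing branch of the convex function $T\,{\rm artanh}\,m-xm$. It is therefore concave. Thus $\psi''$ is a symmetric unimodal measure, possibly with an atom at $0$. Convolution with a Gaussian preserves this property.

By stability we may therefore take smooth terminal data and a step function $\gamma$. In backward time $\tau$,
$$
\partial_\tau u_3=\frac12\partial_h^2u_3+\gamma u_1\partial_hu_3+3\gamma u_2u_3,\qquad u_3|_{h=0}=0 .
$$
The solution and the coefficients are bounded, so the maximum principle on $h>0$ applies. $\Box$

\section{A moment inequality}

The following statement will exclude a gap of $S$ at the origin.

\medskip\noindent{\bf Proposition.} {\it Let $w$ be smooth, even and convex, with bounded derivatives. Suppose that $w'$ is concave on $[0,\infty)$ and not identically zero. Let $\avt{\cdot}$ be the average over a variable $z$ with density proportional to $e^{w(z)-z^2/2}$. Then}
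$$
\avt{w'^2}<\max\left\{\avt{w''^2},\ \avt{zw'}^2\right\}.
$$

\noindent{\it Proof.} Suppose, on the contrary, that
\begin{equation}
\avt{w''^2}\le\avt{w'^2},\qquad \avt{zw'}^2\le\avt{w'^2}.
\label{absurd}
\end{equation}
All integrands are even, so we condition on $z>0$. Choose $z_*>0$ with $z_*(z_*-w'(z_*))=3$, and define $k$ by $z_*^2=3(1+k)$. Then $w'(z_*)/z_*=k/(1+k)$, so $k>0$.

\medskip{\it Step 1: $k<1$.} For $y>0$ put $n=\min(z,y)$. Since $\avt n\le\avt{n^2}^{1/2}\le y$,
$$
\avt{zn}=\avt{n^2}+y\avt{(z-y)_+}\ge\avt{n^2}^{1/2}\avt z .
$$
The function $w'$ is a positive superposition of such functions $n$. Minkowski's inequality therefore gives $\avt{zw'}\ge\avt{w'^2}^{1/2}\avt z$, and (\ref{absurd}) gives $\avt z\le1$.

Suppose $k\ge1$. By concavity, $w'(z)\ge z/2$ on $[0,\sqrt6]$. The density of $z$ is then a nondecreasing multiple of the function $p_0$ which equals $e^{-z^2/4}$ on $[0,\sqrt6]$ and $e^{3/2-z^2/2}$ beyond. But
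\begin{eqnarray*}
\int_0^\infty(z-1)p_0&\ge&\int_0^\infty(z-1)e^{-z^2/4}dz-\int_{\sqrt6}^\infty z\left(e^{-z^2/4}-e^{3/2-z^2/2}\right)dz\\
&=&2-\sqrt\pi-e^{-3/2}>0 .
\end{eqnarray*}
This gives $\avt z>1$, a contradiction.

\medskip{\it Step 2: reduction to one quantity.} Put
$$
\ell=\sqrt3,\qquad \xi=z/\sqrt{1+k},\qquad g(\xi)=\sqrt{1+k}\,w'(z)-k\xi .
$$
The density $p$ of $\xi$ satisfies $p'/p=g-\xi$. The function $g$ is concave, with $g(0)=g(\ell)=0$ and $g'\ge-k$. Therefore
\begin{equation}
0\le g\le k(\ell-\xi)\ \hbox{ on }[0,\ell],\qquad g\le0,\ \ -k\le g'\le0\ \hbox{ on }[\ell,\infty).
\label{env}
\end{equation}

Write $\mu=\avt{\xi g}$, $\delta=\avt{g^2}$ and $\varepsilon=\avt{g'^2}$. Integration by parts gives $\avt{\xi^2}=1+\mu$ and $\avt{g'}=\mu-\delta$. The two inequalities (\ref{absurd}) become
\begin{eqnarray*}
\varepsilon&\le&(1+3k)\delta+k^3+(3k^2+k^3)\mu,\\
k^3+(3k^2+2k^3)\mu+(1+k)^3\mu^2&\le&\delta .
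\end{eqnarray*}
Add twice the second to the first, and set
$$
R=\avt{g'^2-3(1+k)g^2+5k^2\xi g}.
$$
We find
\begin{equation}
R\le-k^3+k^2(2-3k)\mu-2(1+k)^3\mu^2\le-k^3+\frac{k^4(2-3k)^2}{8(1+k)^3}\le-\frac{25}{27}k^3 .
\label{Rup}
\end{equation}
The last step uses $(2-3k)^2\le4$ and $k/(1+k)^3\le4/27$.

We now show that $R\ge-\frac67k^3$, which contradicts (\ref{Rup}). Denote by ``in'' and ``out'' the contributions of $\xi<\ell$ and $\xi>\ell$ to an average. On either region, expanding $(g'-\rho g)^2\ge0$ and integrating by parts gives
\begin{equation}
\avt{g'^2}\ge\avt{g^2\left(-\rho'-\rho^2+\xi\rho-g\rho\right)} .
\label{hardy}
\end{equation}
This holds for the functions $\rho$ used below. They have simple poles at $0$ and $\ell$, where $g$ vanishes, so there are no boundary terms. The logarithmic derivative of the third Hermite polynomial,
$$
\rho_0=\frac1\xi+\frac1{\ell+\xi}-\frac1{\ell-\xi},
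$$
satisfies $-\rho_0'-\rho_0^2+\xi\rho_0=3$.

\medskip{\it Step 3: $R_{\rm in}\ge0$.} Take $\rho=\rho_0-2k\ell/3$, and write $\xi=\ell v$ with $0<v<1$. By (\ref{env}), $5k^2\xi g\ge5kg^2v/(1-v)$. Hence (\ref{hardy}) gives $R_{\rm in}\ge k\avt{g^2(V-3)}_{\rm in}$, where
$$
V=\frac4{3v}+\frac4{3(1+v)}+\frac{11}{3(1-v)}-5-2v-\frac{4k}3-\frac{g\rho}k .
$$
Since $V$ is affine in $g$, it is enough to prove $V\ge3$ at the two extremes allowed by (\ref{env}).

For $g=0$, use $k\le1$, $1/(1+v)\ge1-v$ and $v\le1/(4(1-v))$:
$$
V\ge\frac4{3v}+\frac{17}{6(1-v)}-5\ge\left(\sqrt{4/3}+\sqrt{17/6}\right)^2-5>3 .
$$

For $g=k(\ell-\xi)$ we have
$$
V=\frac1{3v}-\frac2{3(1+v)}+\frac{11}{3(1-v)}-2-2v+k\Big(\frac23-2v\Big).
$$
Use $1/(1+v)\le1-v/2$, $1/(1-v)\ge1+v+v^2$ and $v^2\ge0.6v-0.09$:
$$
V\ge0.67+\frac1{3v}+(4.2-2k)v+\frac{2k}3 .
$$
The right side is affine in $k$. At $k=0$ it is at least $0.67+2\sqrt{7/5}>3$. At $k=1$ it is at least $0.67+\frac23+2\sqrt{11/15}>3$.

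\medskip{\it Step 4: $R_{\rm out}\ge-\frac67k^3$.} Let $\Pi$ be the probability that $\xi>\ell$. In this region $g\rho_0\le0$, so (\ref{hardy}) and (\ref{env}) give
$$
3\delta_{\rm out}\le\varepsilon_{\rm out}\le k^2\Pi .
$$
Integration by parts gives $\mu_{\rm out}=\avt{g'}_{\rm out}+\delta_{\rm out}\ge-k\Pi+\delta_{\rm out}$. Therefore
$$
R_{\rm out}\ge-5k^3\Pi-k(3-5k)\delta_{\rm out}\ge-k^3\Pi\left[5+(1-5k/3)_+\right].
$$

It remains to bound $\Pi$. On $\xi>\ell$ we have $p'/p\le-\ell$, so $\Pi\le p(\ell)/\ell$. On $\xi<\ell$, (\ref{env}) gives
$$
\ln\frac{p(\xi)}{p(\ell)}\ge\frac{3-\xi^2}2-\frac k2(\ell-\xi)^2 .
$$
The mean of the right side over $[0,\ell]$ is $1-k/2$. By Jensen's inequality, $1-\Pi\ge\ell p(\ell)e^{1-k/2}$. Thus
$$
\frac\Pi{1-\Pi}\le\frac13e^{k/2-1}.
$$
For $k\le3/5$ this gives $\Pi<1/7$, and the bracket above is at most $6$. For $3/5<k<1$ it gives $\Pi<0.17$, and the bracket equals $5$. In both cases $R_{\rm out}\ge-\frac67k^3$.

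Since $\frac67<\frac{25}{27}$, Steps 3 and 4 contradict (\ref{Rup}). $\Box$

\section{Failure of finite breaking}

Let $(\gamma,x)$ be the minimizer of Lemma 2. We prove parts (a) and (b).

\medskip\noindent{\bf Lemma 4.} {\it The origin is an accumulation point of $S$.}

\medskip\noindent{\it Proof.} Suppose not. Then $\gamma$ equals a constant $\kappa\ge0$ on $[0,b)$, where $b>0$ and either $b\in S$ or $b=q$. In both cases (\ref{contact}) gives $Q(b)=b$ and $G(b)=0$.

If $\kappa=0$, then $Q$ is strictly convex on $(0,b)$ by (\ref{Q}). So $Q(t)<t$ there and $G(0)<0$, which is impossible.

If $\kappa>0$, then $0\in S$. Hence $G(0)=0$ and $u_2(0,0)^2=Q'(0)\le1$. The function $Q(t)-t$ vanishes at $0$ and at $b$, and its integral over $[0,b]$ is zero. It therefore attains a nonnegative maximum at some $t\in(0,b)$. At this point
\begin{equation}
u_2(0,0)^2\le1=Q'(t)\le Q(t)/t .
\label{point}
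\end{equation}

On $[0,b)$ the function $e^{\kappa u}$ solves the backward heat equation. It follows that $h_t$ has density proportional to $e^{\kappa u(t,h)-h^2/2t}$. Differentiating the heat formula for $\kappa u(0,h)$ twice at $h=0$ gives
$$
\kappa u_2(0,0)=\E h_t^2/t^2-1/t .
$$

Put $z=h_t/\sqrt t$ and $w(z)=\kappa u(t,\sqrt t\,z)$. By Lemma 3, $w$ satisfies the hypotheses of the Proposition. Its moments are
$$
\avt{w'^2}=\kappa^2tQ(t),\qquad\avt{w''^2}=\kappa^2t^2Q'(t),\qquad\avt{zw'}=\avt{z^2}-1=\kappa t\,u_2(0,0).
$$
So (\ref{point}) implies (\ref{absurd}), which the Proposition forbids. $\Box$

\medskip
The remaining gaps near the origin are excluded by the convexity of $Q'$, a mechanism used in \cite{Zhou,Lop,OAI}. The regularity argument is that of \cite{ACp}.

\medskip\noindent{\bf Lemma 5.} {\it Suppose that $b\in S$, $b>0$, and $K>0$ on $(0,b]$. Then (a) holds with $q_1=b$.}

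\medskip\noindent{\it Proof.} By Lemma 4, a gap of $S$ in $[0,b]$ has both of its endpoints in $S$. By Lemma 2, $Q'\le1$ at these endpoints and $Q'$ has mean $1$ over the gap. But $Q'''=K>0$ on the gap, so $Q'$ is strictly convex there and $Q'<1$ inside. This contradiction shows that $[0,b]\subset S$.

Hence $Q(t)=t$ on $[0,b]$. By (\ref{Q}) and right continuity,
\begin{equation}
\gamma=\frac{\E u_3^2}{2\,\E u_2^3}\qquad\hbox{on }[0,b).
\label{gamma}
\end{equation}
Since $u_3$ is odd, $\gamma(0)=0$.

By It\^o's formula, the expectation of any polynomial in the $u_j$ has a time derivative of the form $\E p_1+\gamma\,\E p_2$, where $p_1$ and $p_2$ are polynomials of the same kind. Induction in (\ref{gamma}) then shows that $\gamma$ is smooth. Differentiating $\E u_3^2=2\gamma\,\E u_2^3$ with (\ref{ito}) gives
\begin{equation}
2\gamma'\,\E u_2^3=K ,
\label{slope}
\end{equation}
so $\gamma'>0$ on $(0,b)$. $\Box$

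\medskip
We now show that $K>0$ near the origin. By Lemma 3, $0\le u_2(t,h)\le u_2(t,0)$. Put $\Lambda(t)=\int_0^t\gamma(s)u_2(s,0)\,ds$. The derivative of $h_t$ with respect to any Brownian increment is at most $e^{\Lambda(t)}$. Since $\E u_3=0$, the Gaussian Poincar\'e inequality gives $\E u_3^2\le te^{2\Lambda(t)}\E u_4^2$. Consequently
\begin{equation}
K(t)\ge\Big[\frac{e^{-2\Lambda(t)}}t-12\gamma(t)u_2(t,0)\Big]\E u_3^2 ,
\label{small}
\end{equation}
and this is positive for all small $t>0$.

Lemma 4 provides a point $b\in S$ in this range, and Lemma 5 proves (a). In particular $S$ is infinite. The last assertion of Lemma 2, applied at a maximizing $q$, gives $-f_n>F(q)=-f$. This proves (b).

\section{Understanding the broken solution}

So far the maximality of $q$ has been used only for (b). We now use it to prove (c) and (d).

\subsection{The sum rule}

For $\lambda$ close to $1$, consider $\lambda m$ on the time interval $[0,\lambda^2q]$, with the Brownian motion $\lambda W_{s/\lambda^2}$. Its second moments satisfy the first two conditions in (\ref{contact}), with $q$ replaced by $\lambda^2q$. As in (\ref{saddle}), the terms of (\ref{L1}) containing the order parameter are therefore nonnegative for every pair.

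Truncate $\lambda m$ to $[-1,1]$, and insert it in (\ref{L2}) with the minimizer of $P_{\lambda^2q}$. Truncation decreases conditional variances. It changes the first two moments by $o(|\lambda-1|)$, because $|m|<1$ almost surely. The coefficient $\chi(0)$ stays bounded by (\ref{coerc}). Finally, the difference quotient of the entropy is dominated by a multiple of $1+|\Phi'(m)|$, which is integrable by (\ref{mag}). We obtain
$$
F(\lambda^2q)\ge F(q)+(\lambda-1)\,\E\left[2mW_q+Tm\Phi'(m)\right]+o(|\lambda-1|).
$$

Since $q$ is a maximizer, the expectation vanishes. Now $T\Phi'(m)=-h_q-xm$ and $\E[mh_q]=\E[mW_q]+\int\gamma Q$. Also $\int\gamma(Q-s)\,ds=0$ by (\ref{contact}). Hence
\begin{equation}
\E[mW_q]=xq+\int_0^qs\gamma(s)\,ds=\int_0^q\chi .
\label{energy}
\end{equation}

Put $c(t)=\E u_2$. By (\ref{ito}), $\E[mW_q]=\int_0^qc$ and $c'=-\gamma Q'$. Integrating by parts, and using $Q(s)=s$ on $S$, we get
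$$
c(t)-\chi(t)=c(0)-\chi(0)-\gamma(t)(Q(t)-t).
$$
Integration over $[0,q]$ and (\ref{energy}) give $\chi(0)=c(0)$. By (a), $c(0)^2=Q'(0)=1$. So $\chi(0)=1$, which is the sum rule.

It follows that $\chi(t)\ge\gamma(t)(Q(t)-t)$. Let $t\to q$, along $S$ if $S$ accumulates at $q$; otherwise $\gamma$ is bounded and $Q(t)-t\to0$. This gives $x\ge0$ and completes (c).

By (\ref{saddle}) and (\ref{energy}), the free energy can be written as
$$
f=-xq-\int_0^qs\gamma(s)\,ds-T\,\E\Phi(m).
$$
The integral is the term missing from the corresponding formula of \cite{PS}.

\subsection{Near the transition}

Let $3/2\le T<2$. By (\ref{upper}), $q\le6(2-T)/T$. By (c) and Lemma 1, $u_2\le2$ and $\Lambda\le2$.

Since $T-x\ge1/2$, the function $\psi$ is smooth and $\psi'''$ is bounded uniformly in $T$. The equation for $u_3$ in Lemma 3 then gives $|u_3|\le A$, with $A$ independent of $T$.

Suppose that $S$ has a gap, possibly ending at $q$. The mean of $Q'$ over the gap is $1$, and $Q'\le1$ at both endpoints. At the endpoint $q$ this follows from $G\ge0$ and $G(q)=G'(q)=0$. So $Q'$ has an interior maximum, at which $Q'\ge1$, $Q''=0$ and $K\le0$.

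At that point $\E u_2^3\ge(Q')^{3/2}\ge1$, and (\ref{Q}) gives $\gamma\le A^2/2$. The bracket in (\ref{small}) is then at least $e^{-4}/q-12A^2$. This is positive for $T$ close to $2$, a contradiction.

Thus $S=[0,q)$. The same bound on $\gamma$ now holds everywhere, by (\ref{gamma}). Hence $K>0$ on $(0,q)$, and Lemma 5 gives $q_1=q$.

\subsection{Low temperature}

We use three results on the S-K ground state. Let $\bar u$ solve the equation in (\ref{pde}) on $[0,1]$ with terminal datum $|h|$, and put $P_{\rm SK}(\gamma)=\bar u(0,0)-\frac12\int_0^1s\gamma$.

\begin{itemize}
\item The minimum of $P_{\rm SK}$ is $e_0$ \cite{AC}, and the minimizer $\gamma_0$ is unique \cite{CHL}.
\item The function $\gamma_0$ is smooth on $[0,1)$, and the corresponding $Q$ satisfies $Q(t)=t$ \cite{HBC}.
\item One has $\gamma_0'>0$ on $(0,1)$ \cite{OAI}.
\end{itemize}

Let $T\to0$. Since $H$ is maximal at a corner of the cube, $-f\to e_0$. By (\ref{upper}), $q$ stays bounded away from zero. From (\ref{mag}) and $x\ge0$ we get $|m|\ge\tanh(|h_q|/T)$. The drift of $h_t$ points away from zero, so $|h_q|$ stochastically dominates $|W_q|$. Hence $q=\E m^2\to1$.

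Since $\int\gamma\le1$, along a subsequence $\gamma$ converges almost everywhere to an integrable $\tilde\gamma$. Put $U=u-\chi/2$. The representation in the proof of Lemma 1, together with $\chi\ge0$, gives
$$
0\le U(t,h)-|h|\le T\ln2+\sqrt{q-t}.
$$
The corresponding function $\tilde U=\bar u-\frac12\int_t^1\tilde\gamma$, built from $\tilde\gamma$, obeys the same bound with $T=0$ and $q=1$.

Apply stability on $[0,t']$, and then let $t'\to1$. We find that $U\to\tilde U$ uniformly on compact time strips, and that the spatial derivatives converge as well. Moreover $(q-s)\gamma(s)\le1$, so
$$
-f=U(0,0)+\frac{1-q}2+\frac12\int_0^q(q-s)\gamma\ \longrightarrow\ \tilde U(0,0)+\frac12\int_0^1(1-s)\tilde\gamma=P_{\rm SK}(\tilde\gamma).
$$
Therefore $\tilde\gamma=\gamma_0$. Since the functions are monotone and $\gamma_0$ is continuous, $\gamma\to\gamma_0$ uniformly on compact subsets of $(0,1)$.

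Fix $\eta>0$. On a fixed neighbourhood of the origin, (\ref{small}) gives $K>0$ for all small $T$. On the rest of $(0,1-\eta]$, $K$ converges uniformly to its S-K value, which is positive by (\ref{slope}) and $\gamma_0'>0$.

Since $\gamma_0$ is strictly increasing, $S$ meets $(1-2\eta,1-\eta)$ for all small $T$. Lemma 5 then gives $q_1>1-2\eta$. This completes the proof of the theorem. $\Box$

\section{Conclusions}

The symmetric solution of \cite{PS} lies strictly below the true free energy at every $T<2$. For large $L$, no configuration reaches it, and so no dynamics can. The exact formula also settles the choice of extrema left open there: one maximizes over $q$, minimizes over $x$, and takes the global maximum over $m$.

The breaking tried in \cite{PS} had no effect because its jump in the overlap vanished in the saddle point limit. In our notation, it concentrates $\gamma(t)\,dt$ at $t=q$, which only shifts $x$.

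The argument of \cite{Lop} starts from the concavity of $u_2+\gamma m^2$ as a function of $m=u_1$. Here, at $t=q$ and for $x<T$,
$$
u_2=\frac{1-m^2}{T-x+xm^2}.
$$
This function is strictly convex near $m=1$ as soon as $x>T/4$. That already happens just below the transition, since sect.~VI gives $x\to1$ as $T\to2$. The Proposition replaces such detailed information by Lemma 3 alone. For this reason it should apply to other even single site potentials with a concave magnetization curve.

We expect that $q_1=q$ for all $T<2$. We have proved this only near $T=2$ and, asymptotically, as $T\to0$. Excluding gaps in $(q_1,q)$ at the remaining temperatures is open.

\begin{thebibliography}{99}

\bibitem{PS} M. Pasquini and M. Serva, {\it A macroscopically frustrated Ising model}, arXiv:cond-mat/0012089

\bibitem{BSY} A. J. Bray, H. Sompolinsky and C. Yu, J. Phys. C {\bf 19} (1986) 6389

\bibitem{CP} W.-K. Chen and D. Panchenko, {\it On the TAP free energy in the mixed $p$-spin models}, arXiv:1709.03468

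\bibitem{ACZ} A. Auffinger, W.-K. Chen and Q. Zeng, Comm. Pure Appl. Math. {\bf 73} (2020) 921

\bibitem{Zhou} Y. Zhou, {\it Existence of full replica symmetry breaking for the Sherrington-Kirkpatrick model at low temperature}, Comm. Pure Appl. Math. (2026)

\bibitem{Lop} P. Lopatto, {\it Full replica symmetry breaking in the Sherrington-Kirkpatrick model}, arXiv:2607.11756

\bibitem{Lop2} P. Lopatto, {\it Parisi measure of the Sherrington-Kirkpatrick model with external field}, arXiv:2610.00127

\bibitem{HBC} H.-B. Chen, {\it FRSB in the SK spin glass: convergence to full-interval support at zero temperature}, arXiv:2607.18032

\bibitem{OAI} OpenAI, {\it Full support of the zero-temperature Sherrington-Kirkpatrick order parameter}, preprint (2026), github.com/openai/math

\bibitem{CHL} W.-K. Chen, M. Handschy and G. Lerman, Probab. Theory Relat. Fields {\bf 171} (2018) 53

\bibitem{ACu} A. Auffinger and W.-K. Chen, Commun. Math. Phys. {\bf 335} (2015) 1429

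\bibitem{Mou} J.-C. Mourrat, {\it Un-inverting the Parisi formula}, preprint (2023)

\bibitem{JT} A. Jagannath and I. Tobasco, Probab. Theory Relat. Fields {\bf 167} (2017) 615

\bibitem{EMN} R. S. Ellis, J. L. Monroe and C. M. Newman, Commun. Math. Phys. {\bf 46} (1976) 167

\bibitem{ACp} A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields {\bf 161} (2015) 817

\bibitem{AC} A. Auffinger and W.-K. Chen, Ann. Probab. {\bf 45} (2017) 4617

\end{thebibliography}
\end{document}
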